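\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uD}{\underline{D}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pf}{Pf}
\allowdisplaybreaks

\begin{document}
\begin{center}
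{\Large\bf On the defining relations of the symmetry algebra\\[1mm] of Dirac--Dunkl operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
De Bie, Oste and Van der Jeugt constructed symmetries $O_A$ of a generalized Dirac operator and found commutation relations among them. We prove one product formula for these symmetries and show that it determines the full symmetry algebra of the Dirac--Dunkl operator, in every dimension, for every real reflection group and every multiplicity function. This gives a presentation of the Dunkl total angular momentum algebra by four families of relations in at most six indices, together with a basis indexed by semistandard tableaux. As special cases we obtain a presentation and a basis of the higher rank Bannai--Ito algebra in its Dirac--Dunkl realization, and we show that the even classical symmetry algebra is the quotient of $U(\mathfrak{so}(N))$ by a single relation. We also prove that no finite presentation exists in the universal setting of Wigner quantization: for $N\geq2$, the symmetry algebras of the Laplace and Dirac operators in that setting are not finitely generated.
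\end{abstract}

\section{Introduction}\label{sec:1}

The symmetries of a Laplace or Dirac operator act on its null solutions, and much of the theory of these solutions is representation theory of the algebra that the symmetries form. To construct representations of this algebra abstractly, one has to know that a given list of relations is complete. This paper provides such a list for the Dirac--Dunkl operator.

We start from the framework of De Bie, Oste and Van der Jeugt~\cite{DOV}, which is motivated by Wigner quantization. Put $\Delta=\sum_i p_i^2$ and $|x|^2=\sum_i x_i^2$, where $x_1,\dots,x_N$ and $p_1,\dots,p_N$ satisfy
\begin{equation}\label{wigner}
[x_i,x_j]=[p_i,p_j]=0,\qquad [\Delta,x_j]=2p_j,\qquad [|x|^2,p_j]=-2x_j .
\end{equation}
The main examples are the partial derivatives $p_i=\partial/\partial x_i$ and the Dunkl operators~\cite{Dunkl} of a finite reflection group $W$. With Clifford generators $e_i$ one forms $\uD=\sum_i e_ip_i$ and $\ux=\sum_i e_ix_i$, which generate a copy of $\mathfrak{osp}(1|2)$. The main results of~\cite{DOV} are the construction of an element $O_A$ that supercommutes with $\uD$ and $\ux$, for each $A\subset\{1,\dots,N\}$, and a set of rules for interchanging $O_A$ and $O_B$. They lead to the following problem.
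\begin{quote}
\emph{Describe the algebra of all elements that supercommute with $\uD$ and $\ux$ by generators, a complete set of relations and a basis.}
\end{quote}

For the Laplace--Dunkl operator the analogous problem is solved. Feigin and Hakobyan~\cite{FH} gave a presentation and a basis of the Dunkl angular momentum algebra, and Ciubotaru and De Martino~\cite{CD} identified this algebra with the centralizer of $\mathfrak{sl}(2)$. A presentation is also known for the centralizer of $\mathfrak{sl}(2)$ in $U(\mathfrak{sl}(2))^{\otimes N}$, which is a quotient of the higher rank Racah algebra~\cite{CGPV}.

For the Dirac--Dunkl operator, the algebra in question is called the Dunkl total angular momentum algebra. Oste~\cite{Oste} proved that it is generated by a double cover of $W$ and the symmetries with two and three indices, and he found further relations. Its centre was computed in~\cite{CDO1}. The absence of a presentation is pointed out in the introduction of~\cite{DLO}. The closest result that we know is due to Calvert, De Martino and Oste~\cite{CDO2}. It is a presentation of the even subalgebra, in the undeformed case, for $N=4$ and $N=5$. The underlying supercommutative invariant theory is studied in~\cite{Sergeev,LZ}.

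Here we solve the problem in the Dunkl case, with no restriction on $N$, on $W$ or on the multiplicity function. All relations among the $O_A$ come from a single product formula (Theorem~\ref{theoProd}), which holds whenever~\eqref{wigner} does. Theorem~\ref{theoMain} states that its instances with at most six indices, together with the action of the double cover of $W$, define the algebra. The same theorem gives a basis.

It is natural to hope for the same result under the assumption~\eqref{wigner} alone. We show that this fails. For $N\geq 2$, the two symmetry algebras attached to the universal algebra with relations~\eqref{wigner} are not even finitely generated (Theorems~\ref{theoLap} and~\ref{theoDir}). In particular, the $O_A$ do not generate all symmetries in that setting.

Section~\ref{sec:2} deals with the Laplace operator and Section~\ref{sec:3} with the Dirac operator. In Section~\ref{sec:4} we specialize to the classical Dirac operator and to the higher rank Bannai--Ito algebra of~\cite{DGV}. The longest proof is given in the Appendix.

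\section{Symmetries of Laplace operators}\label{sec:2}

All algebras are unital, associative and over $\mC$. We work with two of them.

\begin{defi}
The algebra $\cA$ has generators $x_1,\dots,x_N,p_1,\dots,p_N$ and defining relations~\eqref{wigner}. We write $L_{ij}=x_ip_j-x_jp_i$ and $C_{ij}=[p_i,x_j]$.
\end{defi}

\begin{defi}
Let $W\subset \mathrm O(N,\mathbb R)$ be a finite reflection group, possibly trivial. Let $R_+$ be a system of positive roots $\alpha$ of unit length, with reflections $\sigma_\alpha$, and let $k$ be a $W$-invariant complex function on the roots. The rational Cherednik algebra $\cH$ is generated by $W$, commuting elements $x_i$ and commuting elements $p_i$. Both families transform as vectors under conjugation by $W$, and
\[
[p_i,x_j]=\delta_{ij}+2\sum_{\alpha\in R_+}k(\alpha)\alpha_i\alpha_j\sigma_\alpha .
\]
\end{defi}

The algebra $\cH$ acts faithfully on polynomials, with the $p_i$ acting as Dunkl operators, and the relations~\eqref{wigner} hold in it. By the PBW theorem~\cite{EG}, the elements $wx^\beta p^{\beta'}$ form a basis of $\cH$. Thus, if $\cH$ is filtered by the degree in $x$ and $p$, then $\gr\cH=\bigoplus_{w\in W}w\,\mC[x,p]$.

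\subsection{Symmetries}

Let $\cX$ stand for $\cA$ or $\cH$. The elements $\Delta$, $|x|^2$ and $\mE=\frac14[\Delta,|x|^2]$ span a copy of $\mathfrak{sl}(2)$, and $[\mE,x_j]=x_j$, $[\mE,p_j]=-p_j$; see~\cite[Section~2]{DOV}. Under the adjoint action, each pair $x_j,p_j$ spans a two-dimensional module and $W$ is invariant. Hence $\cX$ is a sum of finite-dimensional modules. We denote by $\cB(\cX)$ the subalgebra of elements that commute with $\Delta$ and $|x|^2$.

In the Dunkl case we only need the following standard observation (compare~\cite{CD}). Write $\ell_{ij}=x_ip_j-x_jp_i\in\mC[x,p]$.

\begin{lemm}\label{lemmFFT}
The leading part of an element of $\cB(\cH)$ has the form $\sum_w wf_w$, where each $f_w$ is a polynomial in the $\ell_{ij}$.
\end{lemm}
\begin{proof}
The derivations $\ad\Delta$ and $\ad|x|^2$ preserve the filtration and annihilate $W$. On each summand $w\,\mC[x,p]$ of $\gr\cH$ they induce the usual action of $\mathfrak{sl}(2)$ on polynomials in $N$ vectors $(x_j,p_j)$. By the first fundamental theorem for $\mathrm{SL}(2)$, the invariants of this action are generated by the $\ell_{ij}$~\cite{Weyl}.
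\end{proof}

\subsection{Symmetry algebra}\label{sec:2.2}

The universal algebra has many more symmetries.

\begin{theo}\label{theoLap}
The algebra $\cB(\cA)$ is the smallest subalgebra of $\cA$ that is stable under all maps $h\mapsto x_ihp_j-p_ihx_j$. For $N\geq2$ it is not finitely generated.
\end{theo}
\begin{proof}
These maps preserve $\cB(\cA)$ by~\eqref{wigner}. Conversely, $\cA$ is a quotient of the free algebra on the $x_i$ and $p_i$ as an $\mathfrak{sl}(2)$-module, and invariants lift by complete reducibility. The words with a given sequence of $m$ subscripts span $(\mC^2)^{\otimes m}$. The invariants of this module are spanned by the non-crossing pairings, in which each pair carries the tensor $x\otimes p-p\otimes x$~\cite{RTW}. A nonempty non-crossing pairing is either a concatenation of two smaller ones or has one pair enclosing all others. This proves the first statement.

Now let $N\geq2$, and replace $x_1,x_2,p_1,p_2$ by
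\[
z=x_1+\ii x_2,\quad \bar z=x_1-\ii x_2,\quad T=\tfrac12(p_1-\ii p_2),\quad \bar T=\tfrac12(p_1+\ii p_2).
\]
Then $|x|^2=z\bar z+\sum_{j\geq3}x_j^2$ and $\Delta=4T\bar T+\sum_{j\geq3}p_j^2$. The last two relations of~\eqref{wigner}, for $j=1,2$, become
\[
[\Delta,z]=4\bar T,\qquad[\Delta,\bar z]=4T,\qquad[|x|^2,T]=-\bar z,\qquad[|x|^2,\bar T]=-z .
\]
So $\cA$ has a grading, which we call the \emph{charge}, in which $z,\bar T$ have charge $1$, $\bar z,T$ have charge $-1$, and the other generators have charge $0$. It is also graded by the eigenvalue of $\ad\mE$, which we call the \emph{weight}. The subalgebra $\cB(\cA)$ is graded by charge and has weight $0$.

We construct a module $M=\mC[z,\bar z,y_3,\dots,y_N]$. Let $z$ and $\bar z$ act by multiplication, and let $p_j=y_j$ and $x_j=-\partial/\partial y_j$ for $j\geq3$. Let $T$ and $\bar T$ be $\mC[y]$-linear, with
\[
Tz^a\bar z^b=(a+\chi_{a>b})z^{a-1}\bar z^b,\qquad \bar Tz^a\bar z^b=(b+\chi_{b>a})z^a\bar z^{b-1},
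\]
where $\chi$ equals $1$ if the inequality holds and $0$ otherwise. (These operators are a limit of the dihedral Dunkl operators of~\cite{Dunkl} as the order of the group grows.) Both $T\bar T$ and $\bar TT$ send $z^a\bar z^b$ to $\min(a,b)(\max(a,b)+1)z^{a-1}\bar z^{b-1}$. Treating $a\geq b$ and $a<b$ separately gives $[T\bar T,z]=\bar T$. The definition of $T$ gives $[z\bar z,T]=-\bar z$. The other two relations follow by symmetry, and the relations for $j\geq3$ are clear. Thus $M$ is an $\cA$-module. It is bigraded if $z^a\bar z^by^\beta$ is given charge $a-b$ and weight $a+b-|\beta|$.

Define
\begin{equation}\label{hn}
h_0=1,\qquad h_{n+1}=\bar zh_nT-Th_n\bar z .
\end{equation}
By the first statement $h_n\in\cB(\cA)$, and $h_n$ has charge $-2n$. We claim that, for $n\geq1$, it sends $z^{b+n}\bar z^b$ to $n!\,z^b\bar z^{b+n}$ and annihilates $z^a\bar z^b$ if $a-b\neq n$. For $n=1$ this holds because $h_1z^a\bar z^b=(\chi_{a>b}-\chi_{a>b+1})z^{a-1}\bar z^{b+1}$. If it holds for $n$, then both terms of $h_{n+1}$ annihilate $z^a\bar z^b$ unless $a=b+n+1$. In that case the resulting coefficient is $n!\,((b+n+2)-(b+1))=(n+1)!$, which proves the claim.

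The algebra $\cB(\cA)$ acts on $Q=M/|x|^2M$. On $M$ we have $|x|^2=z\bar z+\sum_j\partial^2/\partial y_j^2$. Induction on the degree in $z,\bar z$ shows that the monomials not divisible by $z\bar z$ span $Q$. They are independent, because the part of highest such degree of any nonzero element of $|x|^2M$ is divisible by $z\bar z$. For $n\geq1$, the weight $n$ part of $Q$ is therefore $Q_n^+\oplus Q_n^-$, where $Q_n^+$ has the basis $z^{n+|\beta|}y^\beta$ and $Q_n^-$ has the basis $\bar z^{n+|\beta|}y^\beta$. The charges in $Q_n^+$ are at least $n$, and those in $Q_n^-$ are at most $-n$. Consider the subalgebra
\begin{equation}\label{Bn}
\cB_n=\{h\in\cB(\cA)\mid hQ_n^+\subset Q_n^+\}.
\end{equation}
It contains every element of $\cB(\cA)$ of charge greater than $-2n$. Any finite subset of $\cB(\cA)$ thus lies in $\cB_n$ for large $n$. But $h_nz^n=n!\,\bar z^n$, so $h_n\notin\cB_n$.
\end{proof}

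\section{Symmetries of Dirac operators}\label{sec:3}

Let $\cC$ be the Clifford algebra with relations $\{e_i,e_j\}=2\delta_{ij}$. Over $\mC$, the other sign convention is obtained by replacing $e_j$ with $\ii e_j$. For a list $A=a_1\cdots a_n$ of distinct indices we write $e_A=e_{a_1}\cdots e_{a_n}$, and a set is read as an increasing list. The algebra $\cX\otimes\cC$ is $\mathbb Z_2$-graded by the parity in $\cC$. By~\cite[Section~3]{DOV},
\[
\uD^2=\Delta,\qquad \ux^2=|x|^2,\qquad\{\ux,\uD\}=2\mE .
\]
For $a$ of parity $|a|$, put
\[
d_-a=\uD a-(-1)^{|a|}a\uD,\qquad d_+a=\ux a-(-1)^{|a|}a\ux .
\]
These are odd derivations with $d_-^2=\ad\Delta$, $d_+^2=\ad|x|^2$ and $\{d_-,d_+\}=2\ad\mE$. The \emph{symmetry algebra} is
\[
\cZ(\cX)=\ker d_-\cap\ker d_+\subset\cB(\cX)\otimes\cC .
\]

\subsection{Symmetries}

We use the projector $P=1-\frac12d_-d_+$. The following lemma, and the idea of using $P$ to derive relations, are due to Oste~\cite{Oste}.

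\begin{lemm}\label{lemmP}
The map $P$ projects $\cB(\cX)\otimes\cC$ onto $\cZ(\cX)$. For $Z\in\cZ(\cX)$ we have $P(Za)=ZP(a)$ and $P(aZ)=P(a)Z$.
\end{lemm}
\begin{proof}
For $a\in\cB(\cX)\otimes\cC$ we have
\[
d_+d_-d_+a=2[\mE,d_+a]-d_-d_+^2a=2d_+a,\qquad d_-^2d_+a=[\Delta,d_+a]=2d_-a .
\]
Hence $d_\pm P(a)=0$. The other statements follow from $d_\pm Z=0$ and the Leibniz rule.
\end{proof}

For $c\in\cC$ put $O(c)=-\frac12P(c)$, and let $O_A=O(e_A)$. With $\ux_A=\sum_{i\in A}e_ix_i$ we have $d_+e_A=2\ux_Ae_A$, so
\[
O_A=\tfrac12\big(\uD\,\ux_Ae_A-e_A\ux_A\uD-e_A\big).
\]
These are the symmetries of~\cite{DOV}. In particular $O_\emptyset=-\frac12$ and $O_i=\frac12(\sum_lC_{li}e_l-e_i)$. Set
\[
\gamma_n=\frac{(n-1)(n-2)}4,\qquad\lambda_n=\gamma_n-\frac12=\frac{n(n-3)}4 .
\]
For $|A|=n$, the following two expressions are established in~\cite[Section~3.1]{DOV}:
\begin{align}
O_A&=\Big(\frac{n-1}2+\sum_{i\in A}O_ie_i-\sum_{\{i,j\}\subset A}L_{ij}e_{ij}\Big)e_A\label{OA2}\\
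&=-\Big(\gamma_n+(n-2)\sum_{i\in A}O_ie_i+\sum_{\{i,j\}\subset A}O_{ij}e_{ij}\Big)e_A .\label{OA3}
\end{align}

\begin{theo}\label{theoProd}
In $\cA\otimes\cC$, and hence in $\cH\otimes\cC$, for all lists $A$ and $B$ we have
\begin{equation}\label{prod}
O_AO_B+\gamma_n\,O(e_Ae_B)+(n-2)\sum_{i\in A}O_i\,O(e_ie_Ae_B)+\sum_{\{i,j\}\subset A}O_{ij}\,O(e_{ij}e_Ae_B)=0,
\end{equation}
where $n=|A|$.
\end{theo}
\begin{proof}
Multiply~\eqref{OA3} on the right by $e_B$ and apply $-\frac12P$. By Lemma~\ref{lemmP}, the factors $O_A$, $O_i$ and $O_{ij}$ can be taken out on the left.
\end{proof}

Each $O(\,\cdot\,)$ in~\eqref{prod} is a single symmetry up to sign, and the relation is trivial for $n\leq2$. Several of its instances were known. The case $A=ijk$, $B=i$ is the relation
\[
[O_{ij},O_{ki}]=O_{jk}+[O_j,O_k]+\{O_{ijk},O_i\}
\]
of~\cite{DOV}. The cases $B=\emptyset$ and $B=A$ appear in~\cite{DGV} for $W=\mathbb Z_2^N$, and identities of these two types are given in~\cite{Oste} for general $W$. For $B=\emptyset$ the relation reads
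\begin{equation}\label{rec}
\lambda_nO_A=-(n-2)\sum_{i\in A}O_i\,O(e_ie_A)-\sum_{\{i,j\}\subset A}O_{ij}\,O(e_{ij}e_A).
\end{equation}
For $n\geq4$ this expresses $O_A$ through symmetries with fewer indices.

Before turning to the Dunkl case, we settle the question of finite generation in the universal one.

\begin{theo}\label{theoDir}
For $N\geq2$, the algebra $\cZ(\cA)=P(\cB(\cA)\otimes\cC)$ is not finitely generated.
\end{theo}
\begin{proof}
We use the notation of Section~\ref{sec:2.2} and give $\cC$ charge $0$. Any finite subset of $\cZ(\cA)$ lies in the algebra $\cB_n\otimes\cC$ for large $n$. So it suffices to find, for each $n\geq1$, an element of $\cZ(\cA)$ outside $\cB_n\otimes\cC$.

Let $a=h_{n-1}e_1$, so that
\[
P(a)=a-\tfrac12\big(\uD\,\ux a+\uD a\ux-\ux a\uD-a\ux\,\uD\big).
\]
Put $f=\frac12(e_1+\ii e_2)$. The parts of $\ux$ and $\uD$ of lowest charge are $\bar zf$ and $2Tf$, both of charge $-1$. Since $f^2=0$ and $fe_1f=f$, the part of $P(a)$ of charge $-2n$ is
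\[
(\bar zh_{n-1}T-Th_{n-1}\bar z)f=h_nf\notin\cB_n\otimes\cC .
\]
All other parts have greater charge and lie in $\cB_n\otimes\cC$. Hence $P(a)\notin\cB_n\otimes\cC$.
\end{proof}

\subsection{Symmetry algebra}

We now take $\cX=\cH$. For a root $\alpha$, put $\ua=\sum_i\alpha_ie_i$ and $S_\alpha=\ua\,\sigma_\alpha$. This element is odd and anticommutes with $\uD$ and $\ux$, so it lies in $\cZ(\cH)$. Let $\cK$ be the algebra generated by the $S_\alpha$. A product of such elements has the form $S_w=w\otimes u_w$, where $u_w$ is one of the two lifts $\pm u_w$ of $w\in W$ to the Pin group. Choosing one for each $w$ gives a basis of $\cK$. Thus $\cK$ is the twisted group algebra of $W$ associated with its Pin cover~\cite{Morris}. We have
\begin{gather}
O_\emptyset=-\tfrac12,\qquad O_i=\sum_{\alpha\in R_+}k(\alpha)\alpha_iS_\alpha\in\cK,\label{low}\\
S_\alpha\,O(c)=O(\ua\,c\,\ua)\,S_\alpha\qquad(c\in\cC).\label{equiv}
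\end{gather}
The last identity is obtained by applying $P$ to $S_\alpha c=(\ua\,c\,\ua)S_\alpha$. Note that $c\mapsto\ua\,c\,\ua$ preserves the span of the $e_A$ with $|A|$ fixed.

\begin{defi}
Let $I_1,\dots,I_m$ be subsets of $\{1,\dots,N\}$ with $|I_1|=\dots=|I_{m-1}|=2$ and $|I_m|\geq2$. Let $i_t<j_t$ be the two smallest elements of $I_t$. The sequence $(I_1,\dots,I_m)$ is \emph{standard} if
\[
i_1\geq i_2\geq\dots\geq i_m\qquad\text{and}\qquad j_1\geq j_2\geq\dots\geq j_m .
\]
The empty sequence is also standard.
\end{defi}

Equivalently, $I_m,\dots,I_1$ are the columns of a semistandard Young tableau of shape $(m,m,1^{|I_m|-2})$. We can now state the main result. In its presentations, $O(c)$ denotes the linear extension of $e_A\mapsto O_A$, and $O_\emptyset$, $O_i$ are the elements~\eqref{low} of $\cK$.

\begin{theo}\label{theoMain}
For all $N$, $W$ and $k$, the following hold.
\begin{enumerate}
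\item[\rm(a)] The elements $S_wO_{I_1}\cdots O_{I_m}$, with $w\in W$ and $(I_1,\dots,I_m)$ standard, form a basis of $\cZ(\cH)$.
\item[\rm(b)] The algebra $\cZ(\cH)$ is generated by the algebra $\cK$ and the elements $O_{ij}$, $O_{ijk}$. A complete set of relations is given by~\eqref{equiv} for $c=e_{ij},e_{ijk}$ and by~\eqref{prod} for
\begin{equation}\label{four}
(|A|,|B|)\in\{(3,1),\ (3,2),\ (3,3),\ (4,1)\}.
\end{equation}
Here a symmetry with four or more indices is an abbreviation, defined by~\eqref{rec}.
\item[\rm(c)] If all $O_A$ with $|A|\geq2$ are taken as generators along with $\cK$, then the relations~\eqref{equiv} and~\eqref{prod}, for all $c$, $A$ and $B$, form a complete set.
\end{enumerate}
\end{theo}

The proof rests on a statement about the part of~\eqref{prod} with the largest number of indices. Let $\Lambda=\bigoplus_r\Lambda^r$ be the exterior algebra on $e_1,\dots,e_N$. We identify it with $\cC$ as a vector space through the basis $e_A$. Define $\partial_{ij}e_A=-e_{ij}e_A$ (Clifford product) if $i,j\in A$, and $\partial_{ij}e_A=0$ otherwise. Thus $\partial_{ij}$ moves $e_i\wedge e_j$ to the front and then deletes it.

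\begin{prop}\label{propGr}
Let $G$ be an algebra and $o\colon\Lambda\to G$ a linear map with $o(1)=-\frac12$ and $o(\Lambda^1)=0$. Write $o_A=o(e_A)$. For $a\in\Lambda^r$ and $b\in\Lambda^n$, consider the relation
\begin{equation}\label{grprod}
o(a)o(b)=\sum_{i<j}o_{ij}\,o(\partial_{ij}a\wedge b)-\gamma_r\,o(a\wedge b).
\end{equation}
Suppose that it holds for $n=0$, $r\geq4$, and for the four pairs $(r,n)$ in~\eqref{four}. Then it holds for all $r$ and $n$, and the subalgebra generated by $o(\Lambda)$ is spanned by the products $o_{I_1}\cdots o_{I_m}$ with $(I_1,\dots,I_m)$ standard.
\end{prop}

The proof is in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{theoMain}]
Let $\cU$ be the abstract algebra with the presentation in (b). Define $O_A\in\cU$ for all $|A|\geq4$ by~\eqref{rec}. By Theorem~\ref{theoProd} and~\eqref{equiv}, there is a homomorphism $\pi\colon\cU\to\cZ(\cH)$ that is the identity on $\cK$ and sends each $O_A$ to $O_A$. We call the products in (a) standard monomials, in either algebra.

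\emph{The map $\pi$ is surjective.} This is Oste's generation theorem~\cite{Oste}, and we include the short argument. Filter $\cH\otimes\cC$ by the degree in $x$ and $p$. The $O_i$ have degree $0$. By~\eqref{OA2}, the leading part of $O_A$, for $|A|\geq2$, is
\begin{equation}\label{lead}
\sum_{i<j}\ell_{ij}\,\partial_{ij}e_A\in\mC[x,p]\otimes\cC .
\end{equation}
So for $c\in\cC$, the element $S_wO_{i_1j_1}\cdots O_{i_mj_m}c$ of $\cB(\cH)\otimes\cC$ has leading part $w\,\ell_{i_1j_1}\cdots\ell_{i_mj_m}\otimes u_wc$. By Lemma~\ref{lemmFFT} and induction on the degree, these elements span $\cB(\cH)\otimes\cC$. Applying $P$ shows that the elements $S_wO_{i_1j_1}\cdots O_{i_mj_m}O(c)$ span $\cZ(\cH)$.

\emph{The standard monomials span $\cU$.} Filter $\cU$ by giving $\cK$ degree $0$, $O_{ij}$ degree $2$ and $O_{ijk}$ degree $3$. By~\eqref{rec}, every $O_A$ has degree at most $|A|$. Let $o(e_A)$ be its class in degree $|A|$ of $G=\gr\cU$. Then $o(1)=-\frac12$ and $o(\Lambda^1)=0$.

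In~\eqref{prod}, the terms $O_iO(e_ie_Ae_B)$ have degree less than $|A|+|B|$. A Clifford product of basis elements equals their exterior product if they have no common index, and has fewer indices otherwise. So the part of~\eqref{prod} of degree $|A|+|B|$ is~\eqref{grprod} with $a=e_A$ and $b=e_B$. The hypotheses of Proposition~\ref{propGr} are therefore satisfied. By~\eqref{equiv}, $\gr\cU$ is spanned by elements $S_w$ times products of the $o_A$. Hence the classes of the standard monomials span $\gr\cU$, and the standard monomials span $\cU$.

\emph{The standard monomials are independent in $\cZ(\cH)$.} We return to the filtration by the degree in $x$ and $p$. By~\eqref{lead}, the leading part of $O_{I_1}\cdots O_{I_m}$, for $m\geq1$, is
\[
\ell_{i_1j_1}\cdots\ell_{i_{m-1}j_{m-1}}\sum_{i<j}\ell_{ij}\,\partial_{ij}e_{I_m}.
\]
Order the basis elements $x^\beta p^{\beta'}e_J$ first by the sum of the elements of $J$, and then lexicographically with $x_1>\dots>x_N>p_1>\dots>p_N$. Break the remaining ties arbitrarily. The largest term of the above expression is
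\[
x_{i_1}p_{j_1}\cdots x_{i_m}p_{j_m}\,e_{I_m\setminus\{i_m,j_m\}} .
\]
Both $(i_t)$ and $(j_t)$ are weakly decreasing, so this term determines the standard sequence. Thus these leading parts, together with $1$, are linearly independent. Multiplication by $S_w$ maps $\mC[x,p]\otimes\cC$ bijectively onto the summand $w\,\mC[x,p]\otimes\cC$ of $\gr\cH\otimes\cC$. Independence follows.

It follows that $\pi$ is an isomorphism, which proves (a) and (b). If $\cU'$ is the algebra presented in (c), then $\pi$ factors as $\cU\to\cU'\to\cZ(\cH)$. The first map is surjective by~\eqref{rec}. Hence both maps are isomorphisms.
\end{proof}

\section{Examples}\label{sec:4}

\noindent\textbf{Example 4.1.} Let $W$ be trivial, so that $\cH$ is the Weyl algebra and $\uD$ is the classical Dirac operator. Here $O_i=0$, and the $O_{ij}=L_{ij}+\frac12e_{ij}$ satisfy the commutation relations of $\mathfrak{so}(N)$~\cite{DOV}. For $N\geq3$, the relations of~\cite[Section~3.2]{DOV} do not define the symmetry algebra. Indeed, they remain true if every $O_A$ with $A\neq\emptyset$ is replaced by $0$, whereas~\eqref{prod} gives
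\[
O_{123}^2=O_{12}^2+O_{13}^2+O_{23}^2-\tfrac14 .
\]
For the even subalgebra, which was presented in~\cite{CDO2} for $N=4,5$, one relation suffices in every dimension.

\begin{coro}
Let $W$ be trivial and $N\geq4$. Let $J_{ij}$ be the generators of $\mathfrak{so}(N)$ that correspond to the $O_{ij}$. Then the even part of $\cZ(\cH)$ is isomorphic to the quotient of $U(\mathfrak{so}(N))$ by the two-sided ideal generated by
\[
\rho=\big(\{J_{12},J_{34}\}-\{J_{13},J_{24}\}+\{J_{14},J_{23}\}\big)^2+\sum_{1\leq i<j\leq4}J_{ij}^2-\frac34 .
\]
\end{coro}
\begin{proof}
By~\eqref{rec}, the expression in parentheses maps to $O_{1234}$. So $\rho$ maps to $0$, by~\eqref{prod} with $A=B=1234$. Let $\bar U$ be the quotient algebra, and let $\bar U_q$ be the image in it of the elements of degree at most $q$.

Put $V=\mC^N$, so that $\gr U(\mathfrak{so}(N))=S(\Lambda^2V)$. We use the following result of Abeasis and Del Fra~\cite{AD}. As a $\mathrm{GL}(V)$-module, $S(\Lambda^2V)$ is the direct sum of the Schur modules $V_\nu$, each taken once, over the partitions $\nu$ with all columns of even length. The ideal generated by $V_\nu$ is the sum of those $V_{\nu'}$ whose diagram contains that of $\nu$.

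The leading part of $\rho$ is $4\Pf(e_{1234})^2$, where $\Pf\colon\Lambda^4V\to S^2(\Lambda^2V)$ is the Pfaffian map. The leading parts of the ideal $(\rho)$ span an $\mathrm{SO}(N,\mC)$-stable ideal. This ideal therefore contains $\Pf(v_1\wedge\dots\wedge v_4)^2$ whenever $v_1,\dots,v_4$ span a nondegenerate four-dimensional subspace. By density, it does so for all $v_1,\dots,v_4$. These squares span the $\mathrm{GL}(V)$-module generated by the highest weight vector $\Pf(e_{1234})^2$, which is $V_{(2,2,2,2)}$.

The partitions with even columns that do not contain $(2,2,2,2)$ are the empty one and the $(m,m,1^{2t})$ with $m\geq1$. So $\dim\bar U_q$ is at most the number of semistandard tableaux of these shapes with at most $2q$ boxes and entries at most $N$. This is the number of even standard monomials with at most $2q$ indices. By~\eqref{rec}, all these monomials lie in the image of $\bar U_q$. Theorem~\ref{theoMain}(a) now shows that $\bar U$ maps bijectively onto the even part.
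\end{proof}

\noindent\textbf{Example 4.2.} Let $W=\mathbb Z_2^N$, with reflections $r_i$ and arbitrary multiplicities $\mu_i\in\mC$. The elements $S_i=r_ie_i$ satisfy the Clifford relations, and $O_i=\mu_iS_i$. For a list $A$, let $S_A$ be the ordered product of the $S_i$ with $i\in A$. Then $\Gamma_A=O_AS_A^{-1}$ depends only on the underlying set. Up to the sign convention in $\cC$, these are the operators by which De Bie, Genest and Vinet~\cite{DGV} realize the higher rank Bannai--Ito algebra. We write $\triangle$ for the symmetric difference.

\begin{coro}
The algebra generated by the operators $\Gamma_A$ has the defining relations $\Gamma_\emptyset=-\frac12$, $\Gamma_{\{i\}}=\mu_i$ and, for all $A$ and $B$, with $n=|A|$,
\begin{equation}\label{BI}
\Gamma_A\Gamma_B=\sum_{\{i,j\}\subset A}\Gamma_{\{i,j\}}\Gamma_{\{i,j\}\triangle A\triangle B}-(n-2)\sum_{i\in A}\mu_i\,\Gamma_{\{i\}\triangle A\triangle B}-\gamma_n\Gamma_{A\triangle B}.
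\end{equation}
The products $\Gamma_{I_1}\cdots\Gamma_{I_m}$ with $(I_1,\dots,I_m)$ standard form a basis of this algebra.
\end{coro}
\begin{proof}
We rewrite the presentation of Theorem~\ref{theoMain}(c) in the generators $\Gamma_A$. Conjugation by $e_i$ on $e_A$ and conjugation by $S_i$ on $S_A$ give the same sign. So~\eqref{equiv} says that each $\Gamma_A$ commutes with $\cK$. Moreover,
\[
O(e_{A_1}\cdots e_{A_t})=\Gamma_{A_1\triangle\cdots\triangle A_t}\,S_{A_1}\cdots S_{A_t}.
\]
Since $S_i^2=1$ and $S_{ij}^2=-1$, relation~\eqref{prod} becomes~\eqref{BI} multiplied by the unit $S_AS_B$. Hence $\cZ(\cH)$ is the ordinary tensor product of $\cK$ and the abstract algebra defined by~\eqref{BI}, and the latter embeds in $\cZ(\cH)$. Finally, the elements $S_w\Gamma_{I_1}\cdots\Gamma_{I_m}$ are those of Theorem~\ref{theoMain}(a), up to signs and order.
\end{proof}

\section{Summary and outlook}

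For every Dirac--Dunkl operator, the symmetry algebra is determined by the twisted group algebra $\cK$, the equivariance~\eqref{equiv} and the product formula~\eqref{prod}. The multiplicity function enters the presentation only through the elements $O_i$, and the basis has the same form for all its values. A representation of the symmetry algebra can therefore be constructed by specifying the action of $\cK$, $O_{ij}$ and $O_{ijk}$ and checking~\eqref{equiv} and the four families~\eqref{four}. This may be useful for the classification problems considered in~\cite{DLO}.

In the universal algebra $\cA\otimes\cC$ the product formula still holds, but for $N\geq2$ the $O_A$ generate a proper subalgebra of $\cZ(\cA)$. We have not determined the defining relations of that subalgebra, and we do not know whether it is finitely presented.

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Proposition~\ref{propGr}]
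Throughout this proof, juxtaposition in $\Lambda$ denotes the exterior product. We work in the ordinary tensor product $G\otimes\Lambda$ and extend $o$ to it by $o(g\otimes b)=g\,o(b)$. For $a\in\Lambda^r$ and $b\in\Lambda^n$, put
\[
X(a)=\sum_{i<j}o_{ij}\otimes\partial_{ij}a-\gamma_r\otimes a,\qquad\delta(a,b)=o(a)o(b)-o(X(a)b).
\]
Then~\eqref{grprod} reads $\delta(a,b)=0$. For $r\leq2$ we have $X(a)=o(a)\otimes1$, so $\delta(a,b)=0$. The relation $\delta(a,1)=0$ is also automatic for $r=3$, because $\lambda_3=0$ and $o(\Lambda^1)=0$. Thus $\delta(a,1)=0$ for all $a$.

\medskip\noindent\emph{Step 1: two identities in low degree.}
Let $c=v_1\cdots v_s$ be a product of arbitrary vectors in $\Lambda^1$. For $\mu\neq\nu$, let $c_{\mu\nu}$ be the product of the other vectors, multiplied by the sign of the permutation that brings $v_\mu v_\nu$ to the front. So $c=v_\mu v_\nu c_{\mu\nu}$. For $I\subset[s]=\{1,\dots,s\}$, put
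\[
t_{\mu\nu}=o(v_\mu v_\nu)\,o(c_{\mu\nu})=t_{\nu\mu},\qquad t(I)=\sum_{\{\mu,\nu\}\subset I}t_{\mu\nu},\qquad\tau_\mu=\sum_{\nu\neq\mu}t_{\mu\nu}.
\]
If $a=v_1\cdots v_r$, $b=v_{r+1}\cdots v_s$ and $n=s-r$, then
\begin{equation}\label{Xt}
o(X(a)b)=t([r])-\gamma_r\,o(c),\qquad o(aX(b))=t([s]\setminus[r])-\gamma_n\,o(c).
\end{equation}
In particular, $\delta(c,1)=0$ says that
\begin{equation}\label{tall}
t([s])=\lambda_s\,o(c).
\end{equation}
We will prove that, for all $s$,
\begin{equation}\label{shuffle}
\tau_\mu=\frac{s-3}2\,o(c)\qquad(1\leq\mu\leq s).
\end{equation}
For $s\leq5$, we know that $\delta(v_1\cdots v_{s-1},v_s)=0$. This gives $t([s-1])=\gamma_{s-1}o(c)$. Subtracting it from~\eqref{tall} proves~\eqref{shuffle} for $\mu=s$. The other cases follow by permuting the vectors.

Whenever~\eqref{shuffle} holds in degree $s=r+n$, we have
\[
t([r])-t([s]\setminus[r])=\frac12\Big(\sum_{\mu\leq r}\tau_\mu-\sum_{\mu>r}\tau_\mu\Big)=\frac{(r-n)(s-3)}4\,o(c)=(\gamma_r-\gamma_n)\,o(c).
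\]
By~\eqref{Xt} and bilinearity, it follows that
\begin{equation}\label{symm}
o(X(a)b)=o(aX(b))\qquad(a\in\Lambda^r,\ b\in\Lambda^n).
\end{equation}
Take $r\in\{2,3\}$ and $n=2$. Then $\delta(a,b)=0$, and~\eqref{symm} gives $o(a)o(b)=o(b)o(a)$. By~\eqref{tall}, $o(\Lambda)$ lies in the algebra generated by $o(\Lambda^2)$ and $o(\Lambda^3)$. Hence \emph{the $o_{ij}$ commute with all of $o(\Lambda)$}.

\medskip\noindent\emph{Step 2: the identities in all degrees.}
Let $s\geq6$, and assume~\eqref{shuffle} in degree $s-2$. Define $c_{1\nu\mu\kappa}$ in the same way as $c_{\mu\nu}$, so that $c=v_1v_\nu v_\mu v_\kappa c_{1\nu\mu\kappa}$. Applying~\eqref{tall} to each $c_{1\nu}$ gives
\[
\lambda_{s-2}\,\tau_1=\sum_{\nu\neq1}\ \sum_{\{\mu,\kappa\}\subset[s]\setminus\{1,\nu\}}o(v_1v_\nu)\,o(v_\mu v_\kappa)\,o(c_{1\nu\mu\kappa}).
\]
Interchange the first two factors, and carry out the sum over $\nu$ by applying~\eqref{shuffle} to $c_{\mu\kappa}$. The result is
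\[
\frac{(s-2)(s-5)}4\,\tau_1=\frac{s-5}2\,\big(t([s])-\tau_1\big).
\]
Since $s\neq5$, we get $\tau_1=\frac2s\,t([s])=\frac{s-3}2\,o(c)$. So~\eqref{shuffle} and~\eqref{symm} hold in all degrees. For $n\leq2$ we conclude that $\delta(a,b)=o(a)o(b)-o(b)o(a)=0$.

\medskip\noindent\emph{Step 3: the remaining relations.}
We now know that $\delta$ vanishes if either argument has degree at most $2$. By hypothesis it vanishes on $\Lambda^3\times\Lambda^3$. Let $s\geq7$, and assume that it vanishes in total degree less than $s$. Take $a\in\Lambda^r$, $b\in\Lambda^m$ and $c\in\Lambda^n$ with $r+m+n=s$ and $r,n\geq1$. Write $X(a)=\sum g\otimes a'$ and $X(c)=\sum g'\otimes c'$, where $g$ and $g'$ are scalars or elements $o_{ij}$. We evaluate $Y=o(X(a)\,b\,X(c))$ in two ways.

First, by~\eqref{symm},
\[
Y=\sum g\,o(X(a'b)c)=\sum g\,\big(o(a'b)o(c)-\delta(a'b,c)\big)=o(a)o(b)o(c)+\gamma_r\,\delta(ab,c).
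\]
The last equality uses the induction hypothesis twice. It gives $\sum g\,o(a'b)=o(a)o(b)$, and it shows that only the term $-\gamma_r\otimes a$ of $X(a)$ contributes to the sum involving $\delta$.

Second, since $g'$ commutes with $g$ and with $o(a)$,
\[
Y=\sum g'\,o(X(a)bc')=\sum g'\,\big(o(a)o(bc')-\delta(a,bc')\big)=o(a)o(b)o(c)+\gamma_n\,\delta(a,bc).
\]
Here we used $\sum g'o(bc')=o(bX(c))=o(b)o(c)$, which follows from~\eqref{symm} and the induction hypothesis. Therefore
\[
\gamma_r\,\delta(ab,c)=\gamma_n\,\delta(a,bc).
\]
Take $n=3$ and $b=1$. Then $r=s-3\geq4$, so $\gamma_r\neq\gamma_3$, and $\delta$ vanishes on $\Lambda^{s-3}\times\Lambda^3$. Next take $n=3$ and $b$ arbitrary. The left-hand side is now zero and $\gamma_3=\frac12$, so $\delta(a,bc)=0$. The products $bc$ span $\Lambda^{m+3}$, so $\delta$ vanishes in total degree $s$. This proves~\eqref{grprod} for all $r$ and $n$.

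\medskip\noindent\emph{Step 4: straightening.}
We follow the usual straightening procedure for tableaux~\cite{Fulton}. Consider a product $o_{I_1}\cdots o_{I_m}$ with all $|I_t|\geq2$. We use induction on $m$ and work modulo products with fewer factors. Applying~\eqref{grprod} to the factors in positions $t$ and $t+1$, for $t=1,\dots,m-1$ in turn, reduces us to the case $|I_1|=\dots=|I_{m-1}|=2$.

If the sequence is not standard, there are adjacent sets $I_t=\{i<j\}$ and $I_{t+1}=\{c_1<\dots<c_n\}$ in one of the following two situations.
\begin{itemize}
\item Suppose $i<c_1$. Apply~\eqref{shuffle}, with $\mu=1$, to the vectors $e_j,e_i,e_{c_1},\dots,e_{c_n}$. With $E=\{i\}\cup I_{t+1}$, it shows that
\[
\sum_{u\in E}\pm\,o(e_je_u)\,o(e_{E\setminus\{u\}})
\]
lies in $o(\Lambda)$. The term $u=i$ is $\pm o_{I_t}o_{I_{t+1}}$, and all other terms have $u>i$.
\item Suppose $c_1\leq i<j<c_2$. Put $E=\{i,j,c_2,\dots,c_n\}$. The relation $\delta(e_E,e_{c_1})=0$ shows that
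\[
\sum_{\{u,v\}\subset E}\pm\,o_{uv}\,o(e_{E\setminus\{u,v\}}e_{c_1})
\]
lies in $o(\Lambda)$. The term $\{u,v\}=\{i,j\}$ is $\pm o_{I_t}o_{I_{t+1}}$, and all other terms have $u+v>i+j$.
\end{itemize}
In both cases, modulo products with fewer factors, $o_{I_t}o_{I_{t+1}}$ is a combination of products $o_{I'}o_{I''}$ with $|I'|=2$, $|I''|=n$ and $\Sigma I''<\Sigma I_{t+1}$, where $\Sigma$ denotes the sum of the elements. The tuple $(\Sigma I_m,\dots,\Sigma I_1)$ thus decreases lexicographically at each step. The procedure terminates, and it leaves only standard products.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AD} S.~Abeasis, A.~Del Fra, Young diagrams and ideals of Pfaffians, \emph{Adv. Math.} \textbf{35} (1980), 158--178.

\bibitem{CDO1} K.~Calvert, M.~De Martino, R.~Oste, The centre of the Dunkl total angular momentum algebra, arXiv:2207.11185.

\bibitem{CDO2} K.~Calvert, M.~De Martino, R.~Oste, On angular momentum algebras and their relations, arXiv:2508.18454.

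\bibitem{CD} D.~Ciubotaru, M.~De Martino, The Dunkl--Cherednik deformation of a Howe duality, arXiv:1812.00502.

\bibitem{CGPV} N.~Cramp\'e, J.~Gaboriaud, L.~Poulain d'Andecy, L.~Vinet, Racah algebras, the centralizer $Z_n(\mathfrak{sl}_2)$ and its Hilbert--Poincar\'e series, arXiv:2105.01086.

\bibitem{DGV} H.~De Bie, V.~X.~Genest, L.~Vinet, The $\mathbb Z_2^n$ Dirac--Dunkl operator and a higher rank Bannai--Ito algebra, \emph{Adv. Math.} \textbf{303} (2016), 390--414; arXiv:1511.02177.

\bibitem{DOV} H.~De Bie, R.~Oste, J.~Van der Jeugt, On the algebra of symmetries of Laplace and Dirac operators, \emph{Lett. Math. Phys.} \textbf{108} (2018), 1905--1953; arXiv:1701.05760.

\bibitem{DLO} M.~De Martino, A.~Langlois-R\'emillard, R.~Oste, The double dihedral Dunkl total angular momentum algebra, arXiv:2308.16366.

\bibitem{Dunkl} C.~F.~Dunkl, Differential-difference operators associated to reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{311} (1989), 167--183.

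\bibitem{EG} P.~Etingof, V.~Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, \emph{Invent. Math.} \textbf{147} (2002), 243--348.

\bibitem{FH} M.~Feigin, T.~Hakobyan, On Dunkl angular momenta algebra, \emph{J. High Energy Phys.} \textbf{11} (2015), 107; arXiv:1409.2480.

\bibitem{Fulton} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{LZ} G.~I.~Lehrer, R.~B.~Zhang, Invariants of the orthosymplectic Lie superalgebra and super Pfaffians, arXiv:1507.01329.

\bibitem{Morris} A.~O.~Morris, Projective representations of reflection groups, \emph{Proc. London Math. Soc.} (3) \textbf{32} (1976), 403--420.

\bibitem{Oste} R.~Oste, Supercentralizers for deformations of the Pin osp dual pair, arXiv:2110.15337.

\bibitem{RTW} G.~Rumer, E.~Teller, H.~Weyl, Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten, \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1932), 499--504.

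\bibitem{Sergeev} A.~Sergeev, An analog of the classical invariant theory for Lie superalgebras. II, arXiv:math/9904079.

\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.

\end{thebibliography}
\end{document}
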